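\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\epsilon}
\renewcommand{\labelenumi}{\upshape(\roman{enumi})}

\begin{document}
\title{Exact tail asymptotics for busy periods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B$ be the area under the first positive excursion of a random walk with negative drift. Duffy and Meyn showed that $\log P(B>x)\sim-K\sqrt x$. We determine the probability itself, up to asymptotic equivalence.
\begin{enumerate}
\item For regenerative increments, including those modulated by a finite Markov chain, a condition of Cram\'er type gives
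\[
P(B>x)\sim Cx^{-1/4}e^{-K\sqrt x}
\]
with an explicit $C$. No lattice or density assumption is needed.
\item For i.i.d.\ increments with a finite mean and a light right tail, one formula gives the exact asymptotics without any Cram\'er condition. It takes the form in (i) if and only if the Cram\'er--Lundberg condition holds.
\end{enumerate}
These results answer Open Problem 3.1 of Kulik and Palmowski, on the area under the GI/GI/1 queue length, and identify exactly the queues for which their conjectured formula is true. Under Cram\'er's condition they also give the tail of the area under the workload.
\end{abstract}

\section{Introduction}

Let $\{S_k\}$ be a random walk with $S_0=0$ and negative drift $-\delta$, whose increments may be dependent. Put
\[
\tau=\inf\{k\ge1:S_k\le0\},\qquad B=\sum_{k<\tau}S_k .
\]
Write $\Lambda$ for the scaled cumulant generating function, and set
\begin{equation}\label{e:K}
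\lambda=\sup\{\theta:\Lambda(\theta)\le0\},\quad m=\Lambda'(\lambda-),\quad
J=-\int_0^\lambda\Lambda(\theta)\,d\theta,\quad K=2\sqrt J .
\end{equation}
Starting from a sample path large deviation principle, Duffy and Meyn \cite{DM} obtained $\log P(B>x)\sim-K\sqrt x$. They identified the most likely path as a rescaling of
\[
\psi^*(r)=-\Lambda(\lambda(1-r))/\lambda,\qquad 0\le r\le1 .
\]
Their area is $B+S_\tau$, which we show has the same tail as $B$.

Kulik and Palmowski \cite[Open Problem 3.1]{KP} asked for the exact tail of the area under the queue length in a GI/GI/1 busy period with light-tailed service times, and raised the same question for the workload. They conjectured the form $Cx^{-1/4}e^{-K\sqrt x}$, following a calculation of Guillemin and Pinchon \cite{GP} for M/M/1; see \cite{Ke} for Geo/Geo/1.

The strongest earlier result known to us is due to Perfilev and Wachtel \cite{PW}. They proved this form, together with local asymptotics, for i.i.d.\ aperiodic integer increments with $Ee^{\lambda X}=1$ and $E[X^2e^{\lambda X}]<\infty$, and left the non-lattice case open. Without Cram\'er's condition, Bazhba et al.\ \cite{BBRZ} found logarithmic asymptotics in variational form for i.i.d.\ increments with two-sided exponential moments. Heavy tails are treated in \cite{BBP,DPW}.

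Theorem~\ref{t:main} shows that, for regenerative increments,
\begin{equation}\label{e:main}
P(B>x)\sim q\,e^{\gamma}\sqrt{\frac{\delta}{2\pi mK}}\;x^{-1/4}e^{-K\sqrt x}.
\end{equation}
Here $q$ is the probability that the $\lambda$-tilted walk stays positive for ever, and $\gamma$ is an explicit correction for dependence. Theorem~\ref{t:iid} shows that every light-tailed i.i.d.\ walk with finite negative mean and a possible upward step satisfies
\begin{equation}\label{e:univ}
P(B>x)\sim\bigl(1-Ee^{\lambda S_\tau}\bigr)\sqrt{\frac{\delta K}{4\pi}}\;x^{-1/4}\sum_{n\ge1}P(S_1+\dots+S_n>x).
\end{equation}
The series involves only sums of independent variables, with no positivity constraint. It shows that the form \eqref{e:main} holds exactly when $Ee^{\lambda X}=1$ and $E[Xe^{\lambda X}]<\infty$, and it yields a different explicit formula for a standard class of laws outside that range.

The linearly decreasing exponential tilt that we use appears in \cite{DH,PW}. Tilting regeneration cycles follows Ney and Nummelin \cite{NN}, and the local and ratio limit arguments follow Breiman \cite{Br} and Stone \cite{St}. Formula \eqref{e:univ} is an analogue for areas of the comparison of $P(\tau>n)$ with $P(S_n>0)/n$ in \cite{DS}. Its proof counts the time spent above a level, in the spirit of \cite{Al}.

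Section~\ref{s:ex} applies the theorems to Markov increments and to queues, and Section~\ref{s:conc} records what they leave open.

\section{Regenerative setup}

A \emph{cycle} consists of a length $T\in(0,\infty)$ and a path $Y:[0,T]\to\R$ with $Y(0)=0$. The path has finite one-sided limits and is left-continuous on $(0,T)$. Put
\[
X=Y(T),\qquad D=1+T+\sup|Y| .
\]
Given i.i.d.\ cycles $(T_k,Y_k)$, let $\Gamma_k=T_1+\dots+T_k$, $S(0)=0$, and $S(\Gamma_{k-1}+r)=S(\Gamma_{k-1})+Y_k(r)$ for $0\le r\le T_k$. Define
\[
A(r)=\int_0^rS(s)\,ds,\qquad \tau=\inf\{r>0:S(r)\le0\},\qquad B=A(\tau),
\]
and let $\cE(r)$ be the event that $S>0$ on $(0,r]$.

A walk in discrete time is embedded as $S(r)=S_{\lceil r\rceil}$. This leaves $B$ unchanged and lowers $\tau$ by one. For i.i.d.\ increments a cycle is a single step. Throughout, $c$ and $C$ are positive constants that may change from line to line.

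\section{Tail asymptotics}

\subsection{Regenerative increments}

The first assumption is Cram\'er's condition for a cycle.

\begin{assumption}\label{a:1}
$T$ and $X$ are integrable and $\delta=-EX/ET>0$. There are $\lambda>0$ and $\Lambda:[0,\lambda]\to\R$ with $\Lambda(\lambda)=0$ and $Ee^{\theta X-\Lambda(\theta)T}=1$. Either $T$ is integer valued, or $X$ is not a.s.\ a function of $T$.
\end{assumption}

By H\"older's inequality $\Lambda$ is convex. Under $P_\theta$ the cycles are i.i.d.\ with density $e^{\theta X-\Lambda(\theta)T}$. The second assumption is a moment condition.

\begin{assumption}\label{a:2}
For some $\eta_0>0$ we have $E[G(1+T)D]<\infty$, where
\[
\log G=\sup\Bigl\{(\theta-\eta r)Y(r)+\int_0^r\bigl[\eta Y(s)-\Lambda(\theta-\eta s)\bigr]ds\Bigr\},
\]
the supremum being over $0\le\eta\le\eta_0$, $0\le r\le T$ and $\eta r\le\theta\le\lambda$.
\end{assumption}

Note that $G$ dominates $1$, $e^{\lambda\sup Y}$ and every $e^{\theta X-\Lambda(\theta)T}$. For i.i.d.\ increments $G\le C(1+e^{\lambda X})$, so the two assumptions reduce to
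\begin{equation}\label{e:CL}
-\infty<EX<0,\qquad Ee^{\lambda X}=1,\qquad E[Xe^{\lambda X}]<\infty .
\end{equation}
Define $m,J,K$ by \eqref{e:K}, and put $q=P_\lambda(S(r)>0\text{ for all }r>0)$ and
\begin{equation}\label{e:gamma}
\gamma=\int_0^\lambda\frac{E_\theta\Phi_\theta}{E_\theta T}\,d\theta,\qquad
\Phi_\theta=\int_0^T(Y(s)-X)\,ds+\tfrac12\Lambda'(\theta)T^2 .
\end{equation}
For i.i.d.\ increments, $\gamma=\frac12\int_0^\lambda\Lambda'=0$.

\begin{lemma}\label{l:basic}
$\Lambda$ is $C^1$ on $[0,\lambda]$ and $C^2$ on $(0,\lambda)$, with
\[
\Lambda'=E_\theta X/E_\theta T,\qquad \Lambda''=E_\theta(X-\Lambda'T)^2/E_\theta T>0 .
\]
With $d(\theta)=\min(\theta,\lambda-\theta)$,
\begin{equation}\label{e:mom}
(X^2+T^2)e^{\theta X-\Lambda(\theta)T}\le CG\bigl(T^2+X^2e^{-d(\theta)|X|/2}\bigr).
\end{equation}
There is no loss of generality in assuming that $X$ is not a function of $T$.
\end{lemma}

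\begin{proof}
Continuity of $\Lambda$ and the formula for $\Lambda'$ follow from $Ee^{\theta X-\Lambda(\theta)T}=1$ by the mean value theorem and domination by $GD$. The bound \eqref{e:mom} is immediate if $|X|\le2T\max|\Lambda'|$. Otherwise $\theta X-\Lambda(\theta)T$ is monotone in $\theta$ with slope at least $|X|/2$ in modulus, and we compare it with its value at $0$ or $\lambda$. This bound permits a second differentiation. We have $\Lambda''>0$ because $X$ takes both signs.

Suppose that $T$ is integer valued and $X=g(T)$. There are possible lengths $t_1,t_2$ with $g(t_1)>0>g(t_2)$. Merge consecutive cycles into groups whose sizes are i.i.d.\ and uniform on $\{t_1,t_2\}$. A merged cycle of length $t_1t_2$ can then have an increment of either sign. Its $G$ is at most the product of those of its parts, so Assumption~\ref{a:2} persists. The process, $\Lambda$ and $q$ are unchanged. So is $\gamma$, since the merged $\Phi_\theta$ is the sum of those of the parts minus $\sum_{i<j}T_i(X_j-\Lambda'T_j)$, which has $P_\theta$-mean zero.
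\end{proof}

Fix a large horizon $t$. Put $\eta=\lambda/t$, $\theta(r)=(\lambda-\eta r)^+$, $\theta_k=\theta(\Gamma_{k-1})$ and $\nu=\min\{k:\Gamma_k\ge t\}$. Let
\[
L(r)=\theta(r)S(r)+\int_0^{r\wedge t}\bigl[\eta S(s)-\Lambda(\theta(s))\bigr]ds,
\qquad\text{so that}\quad L(t)=\eta A(t)+J/\eta .
\]
Within cycle $k$, the difference $L(r)-L(\Gamma_{k-1})$ depends only on $\theta_k$ and that cycle, and is at most $\log G_k$. Write
\[
W_k=L(\Gamma_k)-L(\Gamma_{k-1})=\theta_kX_k-\Lambda(\theta_k)T_k+\Delta_k .
\]
Then $|\Delta_k|\le C\eta T_kD_k$. Hence the conditional mean $z(\theta_k)$ of $e^{W_k}$, given the earlier cycles, satisfies $|z-1|\le C\eta$.

We use two measures. Given the past, cycle $k$ has density $e^{W_k}/z(\theta_k)$ under $Q$, and has law $P_{\theta_k}$ under $Q'$. Thus
\begin{equation}\label{e:RN}
dP=\Pi e^{-L(t)}\,dQ,\qquad \Pi=\prod_{k\le\nu}z(\theta_k)\le e^{C\nu/t}.
\end{equation}
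Under both measures the conditional density of a cycle is at most $2G$. In particular, for some $c$, each cycle is longer than $c$ with conditional probability at least $1/2$. It follows that the number of cycles starting in a unit interval, and also $e^{C\nu/t}$, have moments of every order bounded as $t\to\infty$. We use these facts repeatedly. For example, $E[GT^2]<\infty$ gives $\max_{k\le\nu}T_k=o(\sqrt t)$ in probability.

Put $\xi_k=X_k-\Lambda'(\theta_k)T_k$ and $\mu(r)=\int_0^r\Lambda'(\theta(s))\,ds$, so that $\mu(r)=t\psi^*(r/t)$ for $r\le t$. Since $\Lambda'$ is monotone,
\begin{equation}\label{e:path}
\Bigl|S(\Gamma_j)-\mu(\Gamma_j)-\sum_{k\le j}\xi_k\Bigr|\le(m+\delta)\max_{k\le\nu}T_k\qquad(j\le\nu).
\end{equation}
Finally set $\hat L=L(t)-2J/\eta$ and $\hat S=\sqrt\eta\,S(\Gamma_\nu)$, and let $f$ be the centred Gaussian density with covariance
\[
\Sigma=\int_0^\lambda\begin{pmatrix}\theta^2&\theta\\ \theta&1\end{pmatrix}\Lambda''(\theta)\,d\theta
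=\begin{pmatrix}\lambda^2m-2J&\lambda m\\ \lambda m&m+\delta\end{pmatrix}.
\]

\begin{lemma}\label{l:clt}
The following hold under $Q'$ as $t\to\infty$.
\begin{enumerate}
\item $\Pi\to e^\gamma$ in probability, and $Q-Q'\to0$ in total variation.
\item $t^{-1/2}\max_{j\le\nu}|\sum_{k\le j}\xi_k|$ is tight, and $(\sqrt\eta\hat L,\hat S)$ converges in law to $f$. The convergence persists on conditioning on events that are determined by a fixed number of initial cycles and have probabilities bounded below.
\item For some $a\in(0,1/4)$, $\lim_{j\to\infty}\limsup_{t\to\infty}Q'(\cE(\Gamma_j)\setminus\cE(at))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $F_t(\theta,\cdot)$ be functions of a cycle, bounded in modulus by $C(1+T)D$. Suppose that their $P_\theta$-means converge, uniformly on compact subsets of $(0,\lambda)$, to a continuous $\bar F(\theta)$. We claim that, in probability,
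\begin{equation}\label{e:lln}
\eta\sum_{k\le\nu}F_t(\theta_k,(T_k,Y_k))\to\int_0^\lambda\frac{\bar F(\theta)}{E_\theta T}\,d\theta .
\end{equation}
Subtract the conditional means. The part with $D_k\le R$ tends to zero in $L^2$, and the rest has $L^1$ norm at most $CE[G(1+T)D;D>R]$. Cycles with $d(\theta_k)<\eps$ contribute $O(\eps)$. So the sum can be replaced by $\eta\sum\bar F(\theta_k)$. By the same argument this can be replaced by $\eta\sum T_k\bar F(\theta_k)/E_{\theta_k}T$, a Riemann sum with vanishing mesh. This proves the claim.

For each fixed cycle, $\Delta/\eta\to\Phi_\theta$ locally uniformly in $\theta\in(0,\lambda)$. By domination, $\eta^{-1}\log z(\theta)\to E_\theta\Phi_\theta$ in the same sense. So \eqref{e:lln} shows that $\sum\Delta_k$ and $\log\Pi$ both tend to $\gamma$. Hence $dQ/dQ'=e^{\sum\Delta_k}/\Pi\to1$ in probability, and Scheff\'e's lemma applies.

(ii) The $\xi_k$ are martingale differences. Let $b$ be continuous with compact support in $(0,\lambda)$. For $\sqrt\eta\sum_{k\le\nu}b(\theta_k)\xi_k$, the summed conditional variances converge to $\int b^2\Lambda''$ by \eqref{e:lln}, and the conditional Lindeberg condition holds by \eqref{e:mom}. These are the hypotheses of the martingale central limit theorem \cite[Corollary 3.1]{HH}, so the sum is asymptotically normal with that variance.

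To treat the endpoints, note that \eqref{e:mom} gives $E_\theta\xi^2\le v(d(\theta))$, where
\[
v(d)=CE\bigl[G(T^2+X^2e^{-d|X|/2})\bigr]
\]
is decreasing and integrable on $(0,\lambda)$. The cycles with $\eta\le d(\theta_k)\le\eps$ therefore have total variance at most $C\eta^{-1}\int_0^\eps v$. For those with $k\le\nu$ and $d(\theta_k)<\eta$, the sum of $|\xi_k|$ has bounded mean. With Doob's inequality this proves tightness, and extends the normal limit to every $b\in C[0,\lambda]$.

The function $\theta\Lambda'-\Lambda$ is monotone with integral $2J$. Hence
\[
\hat L=\sum_{k\le\nu}\theta_k\xi_k+\sum_{k\le\nu}\Delta_k+O\bigl(\max_{k\le\nu}T_k\bigr).
\]
Together with \eqref{e:path}, this gives the joint limit. The stated conditioning preserves both convergence in probability and the conditional laws of the later cycles, so the same proof covers it.

(iii) Let $G_a=\sup_{\theta\ge(1-a)\lambda}e^{\theta X-\Lambda(\theta)T}$. For such $\theta$, the $P_\theta$-law of $X$ stochastically dominates the law with distribution function $y\mapsto\min(1,E[G_a;X\le y])$. As $a\downarrow0$, the mean of the latter tends to $E_\lambda X>0$. Fix $a$ so that this mean, $2c$ say, is positive. While $\Gamma_{k-1}\le at$ we may couple so that $X_k\ge\underline X_k$, where the $\underline X_k$ are i.i.d.\ with that law. A visit to $(-\infty,0]$ in such a cycle requires $\sum_{i<k}\underline X_i<ck$ or $D_k\ge ck$. The strong law and $\sum_kE[G;D\ge ck]<\infty$ complete the proof.
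\end{proof}

We next pass from the scale $\sqrt t$ to the unit scale. Let $I_1=[t/4,t/3]$ and $I_2=[2t/3,3t/4]$. Let $\cG_i$ be generated by all the lengths $T_k$, together with the cycles that do not start in $I_i$. Under $Q$ the cycles are independent given their lengths. Therefore
\[
\phi_i(u,w):=\bigl|E_Q[e^{\mathrm iuL(t)+\mathrm iwS(\Gamma_\nu)}\mid\cG_i]\bigr|
=\prod_{k:\,\Gamma_{k-1}\in I_i}(1-\ell_k)^{1/2},
\]
where $\ell_k=1-|E_Q[e^{\mathrm iuW_k+\mathrm iwX_k}\mid\theta_k,T_k]|^2$.

\begin{lemma}\label{l:fourier}
For each $u_0$ there are $c,C$ such that, for all large $t$,
\[
\|\phi_i(u,w)\|_{L^{4/3}(Q)}\le e^{-cu^2t}+Ct^{-3/4}\qquad(|u|\le u_0,\ |w|\le c|u|).
\]
\end{lemma}

\begin{proof}
Under $P$, take two cycles of the same length $T$ that are conditionally independent given $T$. By Lemma~\ref{l:basic} there is an $R$ for which
\[
\Omega=\{D,D',E[G\mid T]\le R,\ |X-X'|\ge1/R\}
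\]
has positive probability. The corresponding pair under $Q$ has density $e^{W+W'}/(zE[e^W\mid T])$, which is bounded below on $\Omega$. On $\Omega$ we also have $W-W'=\theta_k(X-X')+O(\eta)$. Since $\sin^2y\ge\frac12\sin^2y'-(y-y')^2$,
\[
E_Q[\ell_k\mid\text{past}]\ge cu^2\theta_k^2\rho(u\theta_k)-C(u^2\eta^2+w^2),\qquad
\rho(v)=v^{-2}E\bigl[\sin^2\tfrac{v(X-X')}2;\Omega\bigr].
\]
The function $\rho$ is entire and $\rho(0)>0$, so its zeros are isolated. By compactness there are $c_1,c_2>0$ with the following property, provided $|w|/|u|$ is small and $t$ is large. For each $|u|\le u_0$ there is an interval $I'\subset I_i$ of length $c_1t$ such that $E_Q[\ell_k\mid\text{past}]\ge c_2u^2$ whenever $\Gamma_{k-1}\in I'$.

For such $k$ the conditional mean of $(1-\ell_k)^{1/2}$ is at most $e^{-c_2u^2/2}$. The resulting supermartingale gives
\[
E_Q\phi_i\le e^{-c_2c_3u^2t/2}+Q(\text{fewer than $c_3t$ cycles start in }I').
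\]
The last event requires either a cycle $k\le\nu$ longer than $c_1t/2$, or that the first $\lceil c_3t\rceil$ cycles starting after the left end of $I'$ have total length at least $c_1t/2$. For small $c_3$ both have probability $O(1/t)$, by $E[GT^2]<\infty$ and Chebyshev's inequality. Finally, $\phi_i^{4/3}\le\phi_i$.
\end{proof}

Fix a continuous integrable $h>0$ whose Fourier transform $\hat h$ has compact support, for example $h(l)=(2-\cos l-\cos\sqrt2l)/l^2$. By Fourier inversion, the $\cG_i$-conditional probability that $L(t)$ lies in any given unit interval is at most $\chi_i=C\int_{|u|\le2}\phi_i(u,0)\,du$. Lemma~\ref{l:fourier} gives $\|\chi_i\|_{4/3}\le Ct^{-1/2}$. Summing over unit intervals, for every $\cG_i$-measurable $b$,
\begin{equation}\label{e:conc}
E_Q[e^{-L(t)};L(t)\ge b\mid\cG_i]\le2\chi_ie^{-b}.
\end{equation}
For constant $b$, \eqref{e:RN} and H\"older's inequality then give
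\begin{equation}\label{e:negl}
P(F,\,L(t)\ge b)\le Ct^{-1/2}e^{-b}Q(F)^{1/8}\qquad(F\in\cG_1\cup\cG_2).
\end{equation}

Let $\cE_j=\cE(\Gamma_j)\cap\{\Gamma_j\le at\}$ and $q_j=P_\lambda(\cE(\Gamma_j))$. Then $\cE_j\in\cG_1$, $Q'(\cE_j)\to q_j$, and $q_j\downarrow q$.

\begin{lemma}\label{l:llt}
For fixed $j$ and $R$, the measures $\mathfrak m_t=\eta^{-1/2}E_Q[\Pi;\cE_j,(\hat L,\hat S)\in\cdot\,]$, restricted to $[-R,R]\times\R$, converge weakly to $q_je^\gamma f(0,s)\,dl\,ds$.
\end{lemma}

\begin{proof}
For real $v,w$, Fourier inversion gives
\[
\int h(l)e^{\mathrm ivl+\mathrm iws}\,d\mathfrak m_t
=\frac1{2\pi}\int\hat h(\sqrt\eta u-v)\,E_Q\bigl[\Pi e^{\mathrm iu\sqrt\eta\hat L+\mathrm iw\hat S};\cE_j\bigr]du .
\]
On $|u|\le M$ we pass to the limit by Lemma~\ref{l:clt} and the uniform integrability of $\Pi$. For large $M$, conditioning on $\cG_1$ and using Lemma~\ref{l:fourier} bounds the rest by $C\int_{|u|>M}e^{-cu^2}du+Ct^{-1/4}$. The limit is therefore
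\[
q_je^\gamma\int h(l)e^{\mathrm ivl}\,dl\int f(0,s)e^{\mathrm iws}\,ds .
\]
By L\'evy's continuity theorem the measures $h\,\mathfrak m_t$ converge weakly. Now divide by $h$.
\end{proof}

The last estimate controls the part of the path near the horizon.

\begin{lemma}\label{l:max}
Fix $M$. Put $t'=t-M\sqrt t$, and let $\omega$ be the oscillation of $S$ on $[t',t]$. There is a bounded function $\eps_M(R)$, tending to zero as $R\to\infty$, such that for all $t\ge t_0(M)$, $b\in\R$ and $R\ge0$,
\[
P\Bigl(\sup_{[t',t]}L\ge b,\ \omega\ge R\sqrt t\Bigr)\le\bigl(\eps_M(R)t^{-1/2}+C_Mt^{-1}\bigr)e^{-b}.
\]
\end{lemma}

\begin{proof}
Let $\Gamma_{\kappa-1}\le t'<\Gamma_\kappa$ and $\tilde S(r)=S(\Gamma_\kappa+r)-S(\Gamma_\kappa)$. Put $\bar S=\sup_{r\ge0}\tilde S(r)$ and $\bar\omega=\sup_{r\le M\sqrt t}|\tilde S(r)|$. Under $P$,
\[
Ee^{\lambda\bar S/2}\le EG\sum_{k\ge0}(Ee^{\lambda X/2})^k<\infty,
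\]
and $\bar\omega/\sqrt t$ is tight by the strong law. Since $\int_{t'}^t|\Lambda(\theta(s))|\,ds\le C_M$,
\[
\sup_{[t',t]}L\le L^+:=L(\Gamma_{\kappa-1})+\log G_\kappa+\lambda\bar S/2+C_M .
\]
Moreover $\{\omega\ge R\sqrt t\}\subset F:=\{2D_\kappa+2\bar\omega\ge R\sqrt t\}$.

On $\{\Gamma_{\kappa-1}>t/3\}$, both $L^+-L(t)$ and $F$ are $\cG_1$-measurable. Use \eqref{e:RN} and \eqref{e:conc} there, and Markov's inequality elsewhere. The probability in the lemma is at most
\begin{equation}\label{e:two}
2e^{-b}E[\chi_1e^{L^+};F,\Gamma_{\kappa-1}>t/3]+e^{-b}E[e^{L^+};\Gamma_{\kappa-1}\le t/3].
\end{equation}
On $\{\Gamma_k>t/3\}$, the variable $\chi_1$ is determined by the first $k$ cycles. So for any unit interval $I\subset(-\infty,t)$, changing measure to $Q$ gives
\[
\sum_kE[\chi_1e^{L(\Gamma_k)};\Gamma_k\in I,\Gamma_k>t/3]
\le E_Q\bigl[\chi_1e^{C\nu/t}\#\{k:\Gamma_k\in I\}\bigr]\le Ct^{-1/2}.
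\]
Likewise $\sum_kE[e^{L(\Gamma_k)};\Gamma_k\in I]\le C$.

Decompose \eqref{e:two} according to $\kappa$ and $j=\lfloor t'-\Gamma_{\kappa-1}\rfloor$, noting that $T_\kappa>j$, and use the independence of cycles under $P$. The first expectation is at most
\[
C_Mt^{-1/2}E\bigl[(1+T)Ge^{\lambda\bar S/2};\,2D+2\bar\omega\ge R\sqrt t\bigr],
\]
where $(\bar S,\bar\omega)$ is independent of the generic cycle. The second is at most $C_M\sum_{j\ge t/3}E[G;T>j]\le C_M/t$.
\end{proof}

We can now prove the first main result. For $x>0$ put $N=\lambda\sqrt{x/J}$, and note that
\begin{equation}\label{e:square}
\frac{\lambda x}t+\frac{Jt}\lambda=K\sqrt x+\frac{J(t-N)^2}{\lambda t}.
\end{equation}

\begin{theorem}\label{t:main}
Under Assumptions \ref{a:1} and \ref{a:2},
\[
\lim_{x\to\infty}x^{1/4}e^{K\sqrt x}P(B>x)=qe^\gamma\sqrt{\frac\delta{2\pi mK}} .
\]
If $q>0$, then the following hold conditionally on $B>x$.
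\begin{enumerate}
\item $\lambda(B-x)/N$ and $(\tau-N)\sqrt{\lambda/N}$ converge jointly to independent variables. The first is standard exponential. The second is centred normal with variance $\lambda^2/(2J)-1/m-1/\delta$.
\item $N^{-1/2}\max_{\Gamma_k\le N}|S(\Gamma_k)-N\psi^*(\Gamma_k/N)|$ is tight.
\end{enumerate}
For a walk in discrete time, $B+S_\tau$ has the same tail asymptotics as $B$.
\end{theorem}

\begin{proof}
Let $p=N^{-1/2}e^{-K\sqrt x}$ and $\sigma=\inf\{r:A(r)\ge x\}$. On $\{B>x\}$ we have $\sigma<\tau$, $A(\sigma)=x$ and $S(\sigma)>0$. If also $\sigma\in[t-M\sqrt t,t]$, then with horizon $t$, by \eqref{e:square},
\begin{equation}\label{e:Lsigma}
L(\sigma)\ge\theta(\sigma)S(\sigma)+K\sqrt x+\frac{J(t-N)^2}{\lambda t}-C_M .
\end{equation}

\emph{Step 1: localizing $\sigma$.} Apply Lemma~\ref{l:max} with $t=j^2$, $M=2$ and $R=0$. For $j\ge j_0$,
\[
P\bigl(B>x,\ j-1\le\sqrt\sigma\le j\bigr)\le Cj^{-1}e^{-K\sqrt x-c(j-\sqrt N)^2}
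\le Cp\,(1+|j-\sqrt N|)e^{-c(j-\sqrt N)^2}.
\]
The event $\sigma\le j_0^2$ requires $\sup S\ge x/j_0^2$, and so has probability $O(e^{-cx})$. Summing over $j$,
\begin{equation}\label{e:loc1}
\lim_{M\to\infty}\limsup_{x\to\infty}p^{-1}P\bigl(B>x,\ |\sigma-N|>M\sqrt N\bigr)=0 .
\end{equation}

\emph{Step 2: localizing $A(N)$.} Suppose that $B>x$, $|\sigma-N|\le M\sqrt N$ and $|A(N)-x|>RN$. Take $t=N+2M\sqrt N$, and use Lemma~\ref{l:max} with $4M$ in place of $M$. Since $|A(N)-x|\le M\sqrt N(S(\sigma)+\omega)$, either $\omega$ or $S(\sigma)$ exceeds $R\sqrt N/(2M)$. In the second case $\theta(\sigma)S(\sigma)\ge\lambda R/4$ for large $x$. In both cases \eqref{e:Lsigma} and the lemma apply. With \eqref{e:loc1} they give
\begin{equation}\label{e:loc2}
\lim_{R\to\infty}\limsup_{x\to\infty}p^{-1}P\bigl(B>x,\ |A(N)-x|>RN\bigr)=0 .
\end{equation}

\emph{Step 3: removing atypical paths.} From now on $t=N$, so that $2J/\eta=K\sqrt x$ and $\hat L=\eta(A(N)-x)$. By \eqref{e:loc2} we may work on $\{|\hat L|\le R\}$. Fix $j$, $M\ge1$ and $\eps\in(0,1)$, and put $M'=C_0M$ for a large constant $C_0$. Divide the cycles $k\le\nu$ into two groups, according as $\Gamma_{k-1}<t/2$ or not. Consider the following events.
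\begin{itemize}
\item[(a)] $\Gamma_j>at$, or $\max_{k\le\nu}T_k>\eps\sqrt t$.
\item[(b)] $\cE_j\setminus\cE(at)$.
\item[(c)] In one of the groups, a partial sum of the $\xi_k$ exceeds $M\sqrt t$ in modulus.
\item[(d)] In one of the groups, a cycle starting in $[at/2,t-M'\sqrt t]$ has $D_k\ge\mu(\Gamma_{k-1})/2$.
\item[(e)] Event (a) fails, and $\sup_{|r-t|\le M'\sqrt t}|S(r)-S(\Gamma_\nu)+\delta(r-t)|>\eps\sqrt t$.
\end{itemize}
Each is the union of an event in $\cG_1$ and an event in $\cG_2$.

The $Q'$-probability of (a) tends to zero. By Lemma~\ref{l:clt}, those of (b) and (c) are asymptotically small when $j$ and $M$ are large. By concavity, $\mu(r)\ge c(t-r)$ on $[at/2,t]$. So (d) has probability at most $C\sum_{n\ge M'\sqrt t-1}E[G;D\ge cn]\to0$.

Event (e) involves only cycles starting within $2M'\sqrt t$ of $t$, whose expected number is $O(\sqrt t)$. For these, $\Lambda'(\theta_k)\to-\delta$ uniformly. Their largest $D_k$, and the largest modulus of a partial sum of their $\xi_k$, are $o(\sqrt t)$ in probability. This follows from $E[GD]<\infty$, by truncation and Doob's inequality. So the probability of (e) also tends to zero.

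By Lemma~\ref{l:clt}(i) and \eqref{e:negl}, the $P$-probability that $|\hat L|\le R$ and one of (a)--(e) occurs is therefore at most $(\eps_{j,M,R}+o(1))p$. Here $\eps_{j,M,R}\to0$ as $j,M\to\infty$, and it does not depend on $\eps$.

\emph{Step 4: the limit.} Suppose that none of (a)--(e) occurs. By \eqref{e:path}, $|S(\Gamma_k)-\mu(\Gamma_k)|\le CM\sqrt t$ for $k\le\nu$. If $C_0$ is large, the failure of (d) now gives $S>0$ on $[at,t-M'\sqrt t]$. So on $\cE_j$ the path is positive up to time $t-M'\sqrt t$. After that time it follows the line in (e), which crosses zero well inside the window. Hence on $\cE_j$,
\begin{equation}\label{e:end}
\sqrt\eta(\tau-N)=\hat S/\delta+O(\eps),\qquad \eta(B-x)=\hat L+\hat S^2/(2\delta)+O(\eps M).
\end{equation}
Conversely, by \eqref{e:loc1}, $\{B>x\}\setminus\cE(at)$ has probability $o(p)$, and $\cE(at)\subset\cE_j$ when (a) fails.

Now $dP=e^{-K\sqrt x}\Pi e^{-\hat L}dQ$. Apply Lemma~\ref{l:llt} and \eqref{e:end}. Then let $\eps\to0$, next $j,M\to\infty$, and last $R\to\infty$. For $v\ge0$ and $w\le\infty$ we obtain
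\begin{align*}
\frac{e^{K\sqrt x}}{\sqrt\eta}P\bigl(\eta(B-x)>v,\ \sqrt\eta(\tau-N)\le w\bigr)
&\to qe^\gamma\int_{-\infty}^{\delta w}\int_{v-s^2/(2\delta)}^\infty e^{-l}f(0,s)\,dl\,ds\\
&=\frac{qe^\gamma e^{-v}}{2\pi\sqrt{\det\Sigma}}\int_{-\infty}^{\delta w}\exp\Bigl(-\frac{Jms^2}{\delta\det\Sigma}\Bigr)ds .
\end{align*}
The equality uses $\det\Sigma=\delta\Sigma_{11}-2Jm$. For $v=0$ and $w=\infty$ the limit is $qe^\gamma\sqrt{\delta/(4\pi Jm)}$. Since $\eta=K/(2\sqrt x)$, this proves the tail formula, and the general case gives (i). Part (ii) was obtained at the start of this step.

In discrete time, the failure of (e) also gives $S_\tau=O(\eps\sqrt t)$. So $\eta S_\tau\to0$ in conditional probability, and the last assertion follows from (i) and $S_\tau\le0$.
\end{proof}

\subsection{Independent increments without Cram\'er's condition}

We return to discrete time and assume only that the increments $X_k$ are i.i.d.\ with
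\begin{equation}\label{e:light}
EX=-\delta\in(-\infty,0),\qquad P(X>0)>0,\qquad Ee^{\theta X}<\infty\ \text{ for some }\theta>0 .
\end{equation}
Let $\Lambda(\theta)=\log Ee^{\theta X}$ and use the notation \eqref{e:K}. Then $0<\lambda<\infty$, $\Lambda$ is continuous on $[0,\lambda]$, and $\Lambda(\lambda)\le0$. Put $q=1-Ee^{\lambda S_\tau}>0$. Under \eqref{e:CL} this equals $P_\lambda(\tau=\infty)$, as before.

Write $A_n=S_1+\dots+S_n$, $\eta=\lambda/N=K/(2\sqrt x)$, and
\[
\cU(s,x)=\sum_{n\ge1}P(ns+A_n>x),\qquad \cU(x)=\cU(0,x).
\]
Under $Q_n$ let the $X_k$, $k\le n$, be independent and exponentially tilted by $\theta_k=\lambda(n-k+1)/n$. Put
\[
Z_n=\sum_{k\le n}\theta_kX_k=\lambda A_n/n,\qquad H_n(z)=E_{Q_n}[e^{z-Z_n};Z_n>z]\le1 .
\]
Then
\begin{equation}\label{e:An}
P(A_n>y)=c_n\,e^{-\lambda y/n-Jn/\lambda}H_n(\lambda y/n),\qquad c_n\to e^{\Lambda(\lambda)/2}.
\end{equation}
Indeed $\log c_n=\sum_k\Lambda(\theta_k)+Jn/\lambda=\int_0^\lambda\{n\theta/\lambda\}\Lambda'(\theta)\,d\theta$, where braces denote the fractional part, and $\Lambda'$ is integrable.

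\begin{lemma}\label{l:ratio}
As $x\to\infty$, both $\log P(B>x)$ and $\log\cU(x)$ are asymptotic to $-K\sqrt x$. Locally uniformly in $(s,a)\in\R^2$,
\begin{equation}\label{e:ratio}
\cU(s,x+a/\eta)/\cU(x)\to e^{\lambda s-a}.
\end{equation}
\end{lemma}

\begin{proof}
We have $P(B>x)\le\cU(x)$, and \eqref{e:square} and \eqref{e:An} give the upper bound. For the lower bound, apply Theorem~\ref{t:main} to the increments $X_k\wedge R$. They satisfy \eqref{e:CL} and sweep a smaller area. Their cumulant functions increase to $\Lambda$ as $R\to\infty$, so their exponents converge to $K$.

Fix $[\alpha_1,\alpha_2]\subset(0,\lambda)$. Let $Z'$ be the part of $Z_n$ with $\theta_k\in[\alpha_1,\alpha_2]$, and define $H_n'$ from $Z'$ as $H_n$ is defined from $Z_n$. Then $H_n(z)=E_{Q_n}H_n'(z-Z_n+Z')$. Put $\Psi(\beta)=\log E_{Q_n}e^{\beta Z'}$.

Tilt $Z'$ further by $\beta$, with $|\beta|\le\beta_0$ small. All the tilts remain in a compact subset of $(0,\lambda)$. So $\Psi''$ is of order $n$, and Lyapunov's central limit theorem applies. As in Lemma~\ref{l:fourier}, the characteristic function is bounded by $\exp(-cu^2\sum\theta_k^2\rho(u\theta_k))\le e^{-c'nu^2}$ on compact sets of $u$. The inversion in Lemma~\ref{l:llt} then gives the local limit theorem for $Z'$ on bounded intervals, uniformly in their position and in $\beta$. Integrating $e^{-(1+\beta)(Z'-z)}$ over $Z'>z$, we get
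\begin{equation}\label{e:BR}
H_n'(z)=\frac{e^{\Psi(\beta)-\beta z}}{(1+\beta)\sqrt{2\pi\Psi''(\beta)}}
\Bigl(e^{-(z-\Psi'(\beta))^2/(2\Psi''(\beta))}+o(1)\Bigr),
\end{equation}
uniformly in $z$ and $\beta$.

Let $|b|\le R$. If $z=\Psi'(\beta)$ with $|\beta|\le\beta_0$, then $H_n'(z+b)\sim e^{-\beta b}H_n'(z)$. For any other $z$, the bound $H_n'(y)\le e^{\Psi(\beta)-\beta y}$ with $\beta=\pm\beta_0$ shows that both quantities are $O(e^{-cn})$. Taking $\beta_0$ small and averaging, for every $\eps>0$ there is a $c>0$ such that, for large $n$,
\[
|H_n(z+b)-H_n(z)|\le\eps H_n(z)+e^{-cn}\qquad(z\in\R,\ |b|\le R).
\]
Insert this in \eqref{e:An} with $y=x+a/\eta-ns$, for which $\lambda y/n=\lambda x/n+aN/n-\lambda s$. The additive errors, and the terms with $|n-N|>\eps N$, sum to $O(e^{-(K+c)\sqrt x})=o(\cU(x))$. This proves \eqref{e:ratio}.
\end{proof}

By \eqref{e:ratio}, $\cU((\sqrt x+b)^2)/\cU(x)\to e^{-Kb}$. Iterating this and using the monotonicity of $\cU$,
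\begin{equation}\label{e:potter}
c\,e^{0.9K(\sqrt x-\sqrt y)}\le\cU(y)/\cU(x)\le Ce^{1.1K(\sqrt x-\sqrt y)}\qquad(0\le y\le x).
\end{equation}

\begin{theorem}\label{t:iid}
Under \eqref{e:light} alone, \eqref{e:univ} holds, both for $B$ and for $B+S_\tau$. Moreover:
\begin{enumerate}
\item If \eqref{e:CL} holds, then so does \eqref{e:main}, with $\gamma=0$.
\item If \eqref{e:CL} fails, then $P(B>x)=o(x^{-1/4}e^{-K\sqrt x})$, although $\log P(B>x)\sim-K\sqrt x$.
\item Suppose that $\varphi=Ee^{\lambda X}<1$ and $P(X>y)=e^{-\lambda y}g(y)$, where $g$ is regularly varying with index $-\alpha<-1$. Then
\[
P(B>x)\sim\frac{q\lambda\sqrt{2\delta}}{K(1-\varphi)\sqrt\varphi}\;
g\Bigl(\frac{2|\log\varphi|}K\sqrt x\Bigr)e^{-K\sqrt x}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cN=\#\{n\ge1:A_n>x\}$, so that $E\cN=\cU(x)$. Let $\sigma=\min\{n:A_n>x\}$, so that $\{B>x\}=\{\sigma<\tau\}$. We compute $E[\cN;B>x]$ in two ways.

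First we show that
\begin{equation}\label{e:small}
P(B>x)=o(\cU(x)).
\end{equation}
Fix $j$. On $\{\sigma<\tau\}$ we have $S_\sigma>0$. So with conditional probability tending to one, $A_{\sigma+i}>x-1/\eta$ for all $i\le j$. Hence $(j+o(1))P(B>x)\le\cU(x-1/\eta)\sim e\,\cU(x)$, and $j$ is arbitrary.

\emph{Step 1: restarting at $\tau$.} By the Markov property,
\[
E[\cN;B\le x]=E[\cU(S_\tau,x-A_\tau);B\le x],
\]
and the integrand is at most $\cU(x-B)$. For $w\le x/2$, \eqref{e:potter} gives $\cU(x-w)\le Ce^{0.6K\sqrt w}\cU(x)$. Also $Ee^{0.6K\sqrt B}<\infty$. By \eqref{e:ratio} and dominated convergence, the part with $B\le x/2$ is $(Ee^{\lambda S_\tau}+o(1))\cU(x)$.

For the rest, take an independent $\Upsilon$ with $P(\Upsilon>w)=e^{-0.9K\sqrt w}$. By \eqref{e:potter} and \eqref{e:small},
\[
E[\cU(x-B);x/2<B\le x]\le CP\bigl(B>x-\min(\Upsilon,x/2)\bigr)\le o(\cU(x))\,Ee^{0.6K\sqrt\Upsilon}.
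\]
Therefore $E[\cN;B>x]\sim q\,\cU(x)$.

\emph{Step 2: restarting at $\sigma$.} On $\{\sigma<\tau\}$ put $s=S_\sigma$ and $w=A_\sigma-x\in(0,s]$. In terms of a fresh walk $S'$, with areas $A'$,
\[
\cN=\#\{j\ge0:w+js+A_j'>0\},\qquad B-x=w+\sum_{1\le j<\tau_s}(s+S_j'),
\]
where $\tau_s=\min\{j:s+S_j'\le0\}$. By the strong law, as $s\to\infty$, both $\cN/s$ and $\sqrt{8(B-x)/\delta}/s$ tend to $2/\delta$, uniformly in $w$. Both $\cN$ and $\sqrt{B-x}$ are at most $C(1+s+\sup_j(S_j'+\delta j/2))$, and this supremum is integrable. So for every $\eps>0$,
\[
E\bigl[\,|\cN-\sqrt{8(B-x)/\delta}|\,;B>x\bigr]\le\eps E[\cN;B>x]+C_\eps P(B>x).
\]
With Step 1 and \eqref{e:small}, this gives $E\sqrt{(B-x)^+}\sim q\sqrt{\delta/8}\;\cU(x)$.

\emph{Step 3: Abel inversion.} We have $\int_0^\infty w^{-1/2}\sqrt{(b-w)^+}\,dw=\frac\pi2b^+$. Take $b=B-x$, take expectations, and substitute $w=a/\eta$. By \eqref{e:potter}, $\cU(x+a/\eta)\le Ce^{-c\sqrt a}\,\cU(x)$ for $x\ge1$. So \eqref{e:ratio} and dominated convergence give
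\[
\Theta(x):=E(B-x)^+\sim q\sqrt{\delta/(2\pi\eta)}\;\cU(x).
\]
In particular $\Theta(x+a/\eta)\sim e^{-a}\Theta(x)$. For $a>0$,
\[
\Theta(x)-\Theta(x+a/\eta)\le(a/\eta)P(B>x)\le\Theta(x-a/\eta)-\Theta(x).
\]
Letting $a\downarrow0$ gives $P(B>x)\sim\eta\Theta(x)$, which is \eqref{e:univ}. Consequently,
\begin{equation}\label{e:shift}
P(B>x+a/\eta)\sim e^{-a}P(B>x)\qquad(a\in\R).
\end{equation}
The undershoot of a walk with finite negative mean is tight uniformly in the starting level, by renewal theory. So $S_\tau$ is tight given $B>x$, and \eqref{e:shift} transfers the result to $B+S_\tau$.

\emph{Parts (i) and (ii).} Part (i) is a case of Theorem~\ref{t:main}. For (ii), by \eqref{e:univ}, \eqref{e:square} and \eqref{e:An}, it suffices to show that $\sqrt nH_n(\lambda x/n)\to0$ uniformly in $|n-N|\le\eps N$, for some $\eps>0$. By \eqref{e:BR} with $\beta=0$,
\[
\limsup_n\sqrt n\sup_zH_n(z)\le C\Bigl(\int_{\alpha_1}^{\alpha_2}\theta^2\Lambda''\Bigr)^{-1/2},
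\]
with $C$ independent of $\alpha_1,\alpha_2$. If $m=\infty$, the right side is arbitrarily small.

Otherwise $m<\infty$ and $\Lambda(\lambda)<0$. The summands of $Z_n$ are then uniformly integrable, and
\[
E_{Q_n}Z_n/n\to\lambda^{-1}\int_0^\lambda\theta\Lambda'=J/\lambda+\Lambda(\lambda),
\qquad\text{whereas}\qquad \lambda x/n^2=J/\lambda+O(\eps).
\]
Split $Z_n$ into its first and second halves. If $Z_n>\lambda x/n$, one half exceeds its mean by $cn$, which has probability $o(1)$. Condition on that half and apply \eqref{e:BR} to a block inside the other. This gives $H_n(\lambda x/n)=o(n^{-1/2})$.

\emph{Part (iii).} Put $b=|\log\varphi|/\lambda$. We claim that
\begin{equation}\label{e:jump}
H_n(z)\sim\frac{g(bn)}{\varphi(1-\varphi)}\qquad\text{whenever } z/n\to J/\lambda .
\end{equation}
Given this, only the terms with $|n-N|\le N^{2/3}$ matter in $\cU(x)$. Their Gaussian factors from \eqref{e:square} sum to $(1+o(1))\sqrt{\pi\lambda N/J}$, and \eqref{e:An} and \eqref{e:univ} give (iii).

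To prove the claim, fix $1<p<\min(\alpha,2)$ and write $\zeta_k=\theta_kX_k$. Summing a geometric series for the positive parts, and using the boundedness of $y^pe^{-y}$ for the negative parts,
\[
\sum_{k\ge2}E_{Q_n}|\zeta_k|^p\le Cn\bigl(1+E[(X^+)^{p-1}e^{\lambda X}]\bigr)\le Cn .
\]
Each fixed $X_k$ is tight under $Q_n$. It follows that $\max_kX_k^+/n\to0$ and $Z_n/n\to J/\lambda-\lambda b$ in probability.

Call an increment \emph{big} if it exceeds $\eps n$, where $\eps<b/4$. The case of no big increment is handled by the usual truncation bound \cite{Na}. Take $y=\lambda\eps n$ and $\beta=(p-1)\log n/(2y)$. For $\zeta\le y$ we have $e^{\beta\zeta}\le1+\beta\zeta+e^{\beta y}|\beta\zeta|^p$, and the expected error terms sum to $o(1)$ over $k\ge2$. Markov's inequality gives
\[
Q_n(Z_n>z,\ \text{no big increment})\le2n^{-(p-1)b/(4\eps)},
\]
which is $o(g(n))$ for small $\eps$.

Next condition on all increments except the $k$th, and put $w=z-(Z_n-\zeta_k)$ and $v=\max(w/\theta_k,\eps n)$. The contribution to $H_n(z)$ of a big $X_k$ is
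\[
e^{w-\Lambda(\theta_k)}P(X>v)\le Cg(v)e^{-(\lambda-\theta_k)v}\le C_\eps\,g(n)e^{-\lambda\eps(k-1)}.
\]
This bound is summable in $k$, so two or more big increments contribute $o(g(n))$. For fixed $k$ we have $v/n\to b$ in probability, and the left side divided by $g(bn)$ tends to $\varphi^{k-2}$. Dominated convergence gives \eqref{e:jump}.
\end{proof}

\section{Examples}\label{s:ex}

\subsection{Gaussian increments}

For i.i.d.\ normal increments with mean $-\delta$ and variance $\sigma^2$, we have $m=\delta$ and $K=\sqrt{8/3}\,\delta^{3/2}/\sigma^2$. Theorem~\ref{t:main} and Spitzer's formula give
\[
P(B>x)\sim\frac{q\,e^{-K\sqrt x}}{\sqrt{2\pi K}\,x^{1/4}},\qquad
q=\exp\Bigl(-\sum_{n\ge1}\frac{P(S_n>0)}n\Bigr).
\]
Thus the offset fitted as a constant in the simulations of \cite{DM} contains the term $-\frac14\log x$.

\subsection{Markov-modulated increments}

Let $\{M_k\}$ be a finite irreducible Markov chain started at $i$. Given the chain, let the steps $\zeta_k$ be independent, with laws depending on $(M_{k-1},M_k)$. Let $e^{\Lambda(\theta)}$ be the Perron root of the matrix $F(\theta)_{jj'}=E_j[e^{\theta\zeta_1};M_1=j']$. Normalize its left and right eigenvectors by $r_\theta(i)=1$ and $l_\theta\cdot r_\theta=1$.

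\begin{proposition}
Suppose that the stationary drift is $-\delta<0$, that $\Lambda(\lambda)=0$ for some $\lambda>0$, and that $E_j[|\zeta_1|(1+e^{\lambda\zeta_1})]<\infty$ for all $j$. Then Theorem~\ref{t:main} applies, with
\[
\gamma=-\int_0^\lambda l_\theta\cdot\partial_\theta r_\theta\,d\theta .
\]
\end{proposition}

\begin{proof}
Let $T$ be the first positive time at which the chain visits $i$, and use the cycles between such visits. The tilted chain is recurrent, so $E_je^{\theta S_T-\Lambda(\theta)T}=r_\theta(j)$. This gives Assumption~\ref{a:1}.

Let $\tilde F(\theta)$ be $e^{-\Lambda(\theta)}F(\theta)$ with column $i$ replaced by zero. It is continuous on $[0,\lambda]$ and has spectral radius less than one. By compactness there are $d$ and $\eta_0$ such that any product of $d$ of these matrices, with consecutive arguments differing by at most $\eta_0$, has norm at most $1/2$. For $j\le n$, $0\le\eta\le\eta_0$ and $\eta(j-1)\le\theta\le\lambda$, put $\vartheta_k=\theta-\eta(k-1)$. Then
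\[
E\Bigl[D\exp\sum_{k\le j}\bigl(\vartheta_k\zeta_k-\Lambda(\vartheta_k)\bigr);T=n\Bigr]\le Cne^{-cn}.
\]
For $r\in(j-1,j]$, the expression defining $\log G$ is within $O(1)$ of this exponent. Cut the polygon of admissible $(\theta,\eta)$ by a grid of mesh $j^{-2}$. On each cell $\sum\Lambda(\vartheta_k)$ varies by $O(1)$, and the linear function $\sum\vartheta_k\zeta_k$ is largest at a vertex. Taking the supremum over $r,\theta,\eta$ therefore costs only a polynomial factor in $n$. This gives Assumption~\ref{a:2}.

Finally,
\[
\Phi_\theta=\tfrac12\Lambda'T-\sum_{j=1}^{T-1}\sum_{k=j+1}^T(\zeta_k-\Lambda').
\]
The first term contributes $\frac12\int\Lambda'=0$ to $\gamma$. Given the past at a time $j<T$, the inner sum has $P_\theta$-mean $\partial_\theta\log r_\theta(M_j)$. The tilted chain has stationary law $l_\theta(\cdot)r_\theta(\cdot)$, and the formula follows.
\end{proof}

This includes the two-state example of \cite{DM}.

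\subsection{The GI/GI/1 queue length}

Let the service times $V_k>0$ and interarrival times $U_k>0$ be independent i.i.d.\ sequences. Assume that $EV<EU<\infty$, that $P(V>U)>0$, and that $Ee^{\theta V}<\infty$ for some $\theta>0$. The increments $X_k=V_k-U_k$ satisfy \eqref{e:light}, and $B,\lambda,\delta,m,q,J,K$ now refer to their walk. Let $B_Q$ be the area under the number in system during a busy period started by an arrival to an empty queue.

\begin{proposition}\label{p:queue}
For every such queue,
\[
P(B_Q>x)\sim\frac{P(B>x)}{Ee^{-\lambda U}},
\]
where $P(B>x)$ is given by Theorem~\ref{t:iid}. In particular, the form conjectured in \cite{KP} holds if and only if $Ee^{\lambda V}Ee^{-\lambda U}=1$ and $E[Ve^{\lambda V}]<\infty$. In that case
\[
P(B_Q>x)\sim q\,Ee^{\lambda V}\sqrt{\frac\delta{2\pi mK}}\;x^{-1/4}e^{-K\sqrt x}.
\]
\end{proposition}

\begin{proof}
The area is the sum of the sojourn times $S_{k-1}+V_k$ over $k\le\tau$. So $B_Q=B+\mathcal D$, where $\mathcal D=\sum_{k\le\tau}V_k$. Both $\tau$ and $V$ have exponentially bounded tails, hence so does $\mathcal D$. Choose $C_1$ with $P(\mathcal D>C_1\sqrt x)=O(e^{-2K\sqrt x})$. Put $\beta=-\log Ee^{-\lambda U}$. By \eqref{e:shift} and Lemma~\ref{l:ratio}, it suffices to prove that for every $\eps>0$ there is a $c>0$ with
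\begin{equation}\label{e:dur}
P\bigl(B>x-C_1\sqrt x,\ |\eta\mathcal D-\beta|>\eps\bigr)=O(e^{-(K+c)\sqrt x}).
\end{equation}

On $\{\tau=n+1\}$ we have $B=A_n$ and
\[
\lambda\mathcal D=Z_n+\Xi_n+\lambda V_{n+1},\qquad
\Xi_n=\sum_{k\le n}\bigl[\theta_kU_k+(\lambda-\theta_k)V_k\bigr].
\]
Let $Q_n$ act on the pairs $(U_k,V_k)$. For $|s|<1$,
\[
\frac1n\log E_{Q_n}e^{s\Xi_n}\to\frac J\lambda+\frac1{\lambda(1-s)}
\Bigl(\int_{s\lambda}^\lambda\log Ee^{\theta V}d\theta+\int_0^{(1-s)\lambda}\log Ee^{-\theta U}d\theta\Bigr).
\]
The limit has derivative $\beta-J/\lambda$ at $s=0$. By Chernoff's bound, $\Xi_n/n$ is within $\eps'$ of this value except with $Q_n$-probability $O(e^{-cn})$.

Use the change of measure behind \eqref{e:An} and sum over $n$. At a cost of $O(e^{-(K+c)\sqrt x})$ we may discard this exceptional event, and also the cases $|n-N|>\eps'N$, $A_n>(1+\eps')x$ and $V_{n+1}>\eps'N$. On what remains, $Z_n=N(J/\lambda+O(\eps'))$. Hence $\eta\mathcal D=\beta+O(\eps')$, which proves \eqref{e:dur}.
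\end{proof}

For M/M/1 with arrival rate $\rho$ and unit service rate, $\lambda=q=1-\rho$, $m=\delta$ and $J=(1+\rho)\log(1/\rho)-2(1-\rho)$. The prefactor is $(1-\rho)/(\rho\sqrt{2\pi K})$, as in \cite{GP}.

For a counterexample to the conjecture, take $P(V>y)=(1+y)^{-2}e^{-y}$ and Poisson arrivals of small rate. Theorem~\ref{t:iid}(iii) applies with $\lambda=1$, and $P(B_Q>x)\sim Cx^{-1}e^{-K\sqrt x}$.

\subsection{The GI/GI/1 workload}

Let $B_W$ be the area under the workload during the same busy period.

\begin{proposition}
Suppose that $Ee^{\lambda V}Ee^{-\lambda U}=1$ and $E[Ve^{\lambda V}]<\infty$, and that at least one of $EU^2$ and $E[V^2e^{\lambda V}]$ is finite. Define $a(\theta)$ by $Ee^{\theta V}Ee^{-a(\theta)U}=1$, and put $K_W=2(\int_0^\lambda(\theta-a(\theta))\,d\theta)^{1/2}$. Then
\[
P(B_W>x)\sim q\sqrt{\frac{\delta\,Ee^{\lambda V}}{2\pi mK_W}}\;x^{-1/4}e^{-K_W\sqrt x}.
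\]
\end{proposition}

\begin{proof}
The function $a$ is an increasing bijection of $[0,\lambda]$. Suppose first that $EU^2<\infty$ and $V$ is not constant. Take $T=U$ and $Y(s)=V-s$ for $0<s\le U$. For these cycles $\Lambda(\theta)=a(\theta)-\theta$ and $G\le e^{\lambda V}$, so Theorem~\ref{t:main} applies. Here $\Phi_\theta=a'(\theta)U^2/2$, which gives $e^{2\gamma}=EU/E[Ue^{-\lambda U}]$. The two slopes are $\delta/EU$ and $m/E_\lambda U$, and the formula follows.

Suppose next that $E[V^2e^{\lambda V}]<\infty$ and $U$ is not constant. We have $B_W=\sum_{k\le\tau}(S_{k-1}V_k+V_k^2/2)$. So take $T=V$, $Y(s)=s$ for $s<V$, and $Y(V)=V-U$. Now $\Lambda(\theta)=\theta-a^{-1}(\theta)$, which has the same integral as before, and again $G\le e^{\lambda V}$. Here $\Phi_\theta=UV-(a^{-1})'(\theta)V^2/2$, which gives $e^{2\gamma}=(Ee^{\lambda V})^2EV/E[Ve^{\lambda V}]$. The slopes are $\delta/EV$ and $m/E_\lambda V$, and the same formula results.

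The two cases are exhaustive, since $U$ and $V$ cannot both be constant and a constant satisfies its moment condition.
\end{proof}

\section{Conclusions and discussion}\label{s:conc}

For light-tailed i.i.d.\ increments, and for the GI/GI/1 queue length, the exponent $K$ of Duffy and Meyn needs no Cram\'er condition. The prefactor $x^{-1/4}$ needs exactly the Cram\'er--Lundberg condition, and \eqref{e:univ} gives the exact asymptotics on both sides of that boundary.

The results have the following limits. We have evaluated the series in \eqref{e:univ} in closed form only in cases (i) and (iii) of Theorem~\ref{t:iid}. For dependent increments and for the workload we assume a condition of Cram\'er type, and for the workload also one of two second moments. Regeneration replaces the large deviation hypothesis of \cite{DM}. Some such replacement is unavoidable, because changing the law of the first step can alter the prefactor without altering the rate function. Finally, we have not considered the point probabilities $P(B=x)$, for which see \cite{PW}.

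\end{document}
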